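# Chasing Convex Functions in Negatively Curved Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** In convex function chasing, an online player receives convex functions one at a time, moves to a new point after seeing each, and pays the distance moved plus the value of the function. The optimal competitive ratio in $\mathbb R^d$ is $\Theta(d)$. We show that it is also $\Theta(d)$ in real, complex and quaternionic hyperbolic space of real dimension $d$. More generally, we give an $O(d/a)$-competitive algorithm for every Hadamard manifold whose sectional curvature lies in $[-1,-a^2]$ and whose curvature tensor satisfies $\|\nabla R\|\le 1$. Without the bound on $\nabla R$ we obtain $O(d^{3/2}/a)$. Neither ratio depends on the number of requests or on how far away they are. The algorithms use two Riemannian versions of the Steiner point. The lower bound $\Omega(d)$ holds on every Hadamard manifold, by a reduction from the Euclidean case.

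## 1 Introduction

Convex body chasing is an online problem in which a player must move into each of a sequence of convex sets while keeping the total movement small. Friedman and Linial [10] introduced it and gave a competitive algorithm for the plane. They conjectured that such algorithms exist in every Euclidean space, and possibly in general metric spaces. The version with convex functions as requests models decisions with switching costs, such as power management in data centers [15].

The Euclidean question is now settled. Bubeck, Lee, Li and Sellke [5] proved the conjecture with ratio $2^{O(d)}$. Sellke [17] and Argue, Gupta, Guruganesh and Tang [1] reduced the ratio to $O(d)$, and Christianson [7] recently proved a matching lower bound.

Negatively curved manifolds are a natural next setting. They have unique geodesics and a rich supply of convex sets, and hyperbolic space is widely used to represent hierarchical data [16]. Yet Euclidean guarantees can fail there. For example, negative curvature rules out acceleration in strongly convex optimization [8]. For chasing, the optimal Euclidean algorithms rely on averaging being a linear operation, which it is not on a curved manifold. In this paper we determine the order of the optimal competitive ratio in hyperbolic space and in a large class of manifolds of variable curvature.

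### 1.1 Chasing Framework

Throughout, $M$ is a Hadamard manifold, that is, a complete simply connected Riemannian manifold of nonpositive curvature. Its dimension is $d\ge2$ and its distance is $\rho$. Convexity always means geodesic convexity, and $B(b,s)$ is a closed ball.

**Definition 1 (Convex function chasing).** The player starts at $x_0\in M$. At time $t$ it receives a lower semicontinuous convex function $f_t:M\to[0,\infty]$, not identically $\infty$, and then chooses $x_t\in M$. Its cost is
$$\sum_{t=1}^T \big(\rho(x_{t-1},x_t)+f_t(x_t)\big).$$
Let $\mathrm{OPT}$ be the least cost of any path from $x_0$. A deterministic online algorithm is *$c$-competitive* if its cost is at most $c\cdot\mathrm{OPT}$ on every finite request sequence.

Convex body chasing is the case where each $f_t$ is $0$ on a closed convex set and $\infty$ elsewhere.

The problem is unchanged when distances and requests are multiplied by the same factor. We therefore assume that **all sectional curvatures lie in $[-1,0]$**.

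**Definition 2.** For $0<a\le1$, $M$ is *$a$-pinched* if its sectional curvatures lie in $[-1,-a^2]$. It is *regular* if its curvature tensor satisfies $|(\nabla_uR)(v,w)z|\le1$ for all unit vectors $u,v,w,z$.

Real, complex and quaternionic hyperbolic spaces are $\tfrac12$-pinched and have $\nabla R=0$. The universal cover of any closed negatively curved manifold becomes pinched and regular after rescaling.

Our benchmark is the Euclidean result.

**Proposition 3.** *In $\mathbb R^d$ there is a $(d+1)$-competitive algorithm for convex functions [17]. Every algorithm has competitive ratio $\Omega(d)$, even for convex bodies [7].*

### 1.2 Our Results and Techniques

All constants hidden in $O(\cdot)$ and $\Omega(\cdot)$ are absolute. Our main result matches the Euclidean bound.

**Theorem 4.** *Every regular $a$-pinched manifold of dimension $d$ has an $O(d/a)$-competitive algorithm for convex function chasing.*

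The main step is an algorithm for a ball of constant radius. Sellke's functional Steiner point [17] tilts the work function in a random direction and averages the resulting minimizers. An integral-geometric identity then turns the movement of this average into a telescoping sum. On a manifold we must use the Riemannian barycenter, since Jensen's inequality fails for averages taken in a chart, and the identity is lost. We add a quadratic term that makes the minimizer a Lipschitz function of the direction. Integration by parts then works again, and the nonlinearity contributes only a divergence of size $O(d)$.

This argument differentiates the curvature. To avoid doing so, we define a second point implicitly, as a point that is the Steiner point *in its own normal coordinates*. It works in balls of radius about $1/\sqrt d$.

**Theorem 5.** *Every $a$-pinched manifold of dimension $d$ has an $O(d^{3/2}/a)$-competitive algorithm for convex function chasing.*

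To pass from a ball to the whole manifold, we move the ball toward the endpoints of cheap offline paths. Negative curvature guarantees that each move gains a fixed amount on the offline player, however far away it is. Under nonpositive curvature the gain decays with the distance, and we obtain the following.

**Theorem 6.** *Let $D\ge1$ be given, and suppose that every request is infinite outside $B(x_0,D)$. Then there is an $O(d^{3/2}D)$-competitive algorithm, and an $O(dD)$-competitive algorithm if $M$ is regular.*

This applies, for instance, to positive definite matrices with the affine-invariant metric. Finally, curvature never makes the problem easier.

**Theorem 7.** *If $M$ has a $c$-competitive algorithm for convex body chasing, then so does $\mathbb R^d$. Hence $c=\Omega(d)$.*

**Corollary 8.** *In real, complex and quaternionic hyperbolic space of real dimension $d$, the optimal competitive ratio is $\Theta(d)$, both for convex bodies and for convex functions. For each fixed $a$, the same holds for all regular $a$-pinched manifolds.*

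Without regularity, we do not close the gap between $d$ and $d^{3/2}$. We also make no claim about running time.

### 1.3 Related Work on Chasing and Online Optimization on Manifolds

The Steiner point was first used for nested requests by Bubeck, Klartag, Lee, Li and Sellke [4], and then for general requests in [1, 17]. Sections 2 and 3 build on Sellke's version and on his telescoping argument.

The phases of Section 4 follow the outline of [5], which tracks a convex set of cheap offline positions and uses a distance potential. Making requests Lipschitz and splitting them into small pieces are standard reductions; see [6, 17]. Chasing on a line is treated in [2], and chasing with several servers in [6].

Online optimization on Hadamard manifolds has mainly been studied through regret, including dynamic regret [11]. Those guarantees are additive and grow with the number of rounds. We have found no competitive bound in the literature for chasing on curved manifolds of general dimension.

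## 2 Chasing in a Ball of a Regular Manifold

We write $\log_x=\exp_x^{-1}$ and use the following standard facts [3, 12, 18].

- **(G1)** The function $\rho$ is jointly convex. Hence balls and neighborhoods of convex sets are convex, and $y\mapsto\inf_z\,(u(z)+c\rho(z,y))$ is convex whenever $u$ is convex and $c>0$.
- **(G2)** The map $\log_x$ is $1$-Lipschitz, and $\|(d\exp_x)_p\|\le2$ for $|p|\le1$.
- **(G3)** The function $h_y=\frac12\rho(\cdot,y)^2$ has gradient $-\log_xy$ at $x$. The eigenvalues of its Hessian at $x$ lie in $[1,\,1+\rho(x,y)^2/3]$.
- **(G4)** A random point $Y$ of a ball has a unique *barycenter* $\bar y$, characterized by $\mathbb E\log_{\bar y}Y=0$. It lies in the ball, and $f(\bar y)\le\mathbb Ef(Y)$ for every finite convex function $f$ on $M$.

Fix $B=B(b,s)$. In this section and the next, requests are finite on $M$. The *work functions* on $B$ are $w_0=0$ and
$$w_t(y)=\min_{z\in B}\big(w_{t-1}(z)+f_t(z)+\rho(z,y)\big).\tag{1}$$
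They are convex, $1$-Lipschitz and nondecreasing in $t$. The number $\mathrm{OPT}_B=\min_Bw_T$ is the least cost of a path in $B$ with a free starting point.

**Definition 9.** A *$\lambda$-local algorithm* for $B(b,s)$ is an online algorithm that starts at $b$, stays in $B$, and pays at most $\lambda(\mathrm{OPT}_B+s)$.

**Lemma 10.** *If $\varphi$ is $1$-Lipschitz on $B$, then*
$$\min_B(w_t+\varphi)=\min_B(w_{t-1}+f_t+\varphi),$$
*and every minimizer on the right is a minimizer on the left.*

*Proof.* Substitute (1) and use $\min_y(\rho(z,y)+\varphi(y))=\varphi(z)$. The second claim follows from $w_t\le w_{t-1}+f_t$. ∎

Regularity enters only through the next lemma. Estimates of this kind go back to Kaul [13]; see also [14]. We prove the dimension-free form that we need in Appendix A.

**Lemma 11.** *There is an absolute constant $\kappa\ge1$ such that the following holds on every regular manifold. Let $p,e,v\in T_xM$ with $|p|\le1$.*

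1. *The curve $\tau\mapsto\exp_x(p+\tau e)$ has covariant acceleration at most $\kappa|e|^2$ at $\tau=0$.*
2. *The function $y\mapsto\langle v,\log_xy\rangle$ has Hessian of norm at most $\kappa|v|$ on $B(x,1)$.*

Assume that $M$ is regular and $s\le1/(2\kappa)$. Let $U$ be the closed ball of radius $\frac12$ about the origin of $T_bM$. For $\theta\in U$ put
$$\varphi_\theta(y)=\frac{\rho(b,y)^2}{4s}-\langle\theta,\log_by\rangle .$$
On $B$, this function is $1$-Lipschitz by (G2). By (G3) and Lemma 11, its Hessian is at least $\frac1{2s}-\frac\kappa2\ge\frac1{4s}$. So $w_t+\varphi_\theta$ has a unique minimizer on $B$.

> **Algorithm 1.** On request $f_t$:
> 1. Compute $w_t$ by (1).
> 2. For each $\theta\in U$, let $y_t(\theta)$ be the minimizer of $w_t+\varphi_\theta$ on $B$.
> 3. Move to the barycenter $x_t$ of $y_t(\theta)$, with $\theta$ uniform in $U$.

Since $y_0(\theta)=\exp_b(2s\theta)$, the same rule at time $0$ gives the point $b$. Define
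$$V_t(\theta)=\min_B(w_t+\varphi_\theta),\qquad \Delta_t=V_t-V_{t-1},\qquad p_t(\theta)=\log_by_t(\theta).$$

**Lemma 12.** *For all $\theta,\theta'\in U$:*

1. *$|p_t(\theta)-p_t(\theta')|\le4s|\theta-\theta'|$, and $\nabla V_t=-p_t$.*
2. *$\Delta_t(\theta)\ge f_t(y_t(\theta))+\frac1{8s}|p_t(\theta)-p_{t-1}(\theta)|^2$. In particular $\Delta_t\ge0$.*
3. *$\sum_{t=1}^T\Delta_t(\theta)\le\mathrm{OPT}_B+s$.*

*Proof.* Strong convexity gives, for $y\in B$,
$$(w_t+\varphi_\theta)(y)\ge V_t(\theta)+\frac{\rho(y,y_t(\theta))^2}{8s}.\tag{2}$$
Apply (2) to $(\theta,y_t(\theta'))$ and to $(\theta',y_t(\theta))$, and add. With $\ell=\rho(y_t(\theta),y_t(\theta'))$, we get
$$\frac{\ell^2}{4s}\le\langle\theta-\theta',\,p_t(\theta)-p_t(\theta')\rangle\le|\theta-\theta'|\,\ell .$$
By (G2), this proves the Lipschitz bound. The function $V_t$ is a minimum of affine functions of $\theta$, and $-p_t(\theta)$ is the slope of the active one. This slope is continuous in $\theta$, so it is the gradient. This proves (1).

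By Lemma 10 and uniqueness, $y_t(\theta)$ also minimizes $w_{t-1}+f_t+\varphi_\theta$, with minimum $V_t(\theta)$. Applying (2) at time $t-1$ to $y=y_t(\theta)$, and then (G2), proves (2).

Finally, $V_0(\theta)=-s|\theta|^2\ge-s/4$ and $V_T(\theta)\le\mathrm{OPT}_B+3s/4$. This proves (3). ∎

The key estimate bounds the movement of the barycenter. We write $\mathbb E_U$ and $\mathbb E_{\partial U}$ for uniform averages over $\theta$.

**Lemma 13.** $\rho(x_{t-1},x_t)\le(10d+10)\,\mathbb E_U\Delta_t+4d\,\mathbb E_{\partial U}\Delta_t$.

*Proof.* Assume $x_t\ne x_{t-1}$. Let $v$ be the unit vector at $x_{t-1}$ pointing to $x_t$, and put $F(y)=\langle v,\log_{x_{t-1}}y\rangle$.

The function $\mathbb E_U\,h_{y_t(\theta)}$ is $1$-strongly convex and has a critical point at $x_t$. Its derivative at $x_{t-1}$ in direction $v$ is $-\mathbb E_UF(y_t)$. Hence $\rho(x_{t-1},x_t)\le\mathbb E_UF(y_t)$. Also $\mathbb E_UF(y_{t-1})=0$ by (G4). With $G=F\circ\exp_b$, we obtain
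$$\rho(x_{t-1},x_t)\le\mathbb E_U\big[G(p_t)-G(p_{t-1})\big].\tag{3}$$

On the ball $|p|\le s$ we have $|\nabla G|\le2$. To bound its Hessian, let $c(\tau)=\exp_b(p+\tau e)$. The diameter of $B$ is at most $1$, so Lemma 11 gives
$$|\nabla^2G(e,e)|=|\mathrm{Hess}\,F(c',c')+dF(c'')|\le5\kappa|e|^2 .$$

Put $\xi(\theta)=\nabla G(p_{t-1}(\theta))$. Then $|\xi|\le2$. By Lemma 12(1), $\xi$ is Lipschitz with constant $20\kappa s\le10$, so $|\operatorname{div}\xi|\le10d$ almost everywhere.

Since $p_t-p_{t-1}=-\nabla\Delta_t$, Taylor's formula and Lemma 12(2) give
$$G(p_t)-G(p_{t-1})\le-\langle\xi,\nabla\Delta_t\rangle+\tfrac{5\kappa}2|p_t-p_{t-1}|^2\le-\langle\xi,\nabla\Delta_t\rangle+10\Delta_t .$$
Now apply the divergence theorem to the Lipschitz field $\Delta_t\xi$. The ratio of the area of $\partial U$ to the volume of $U$ is $2d$. With $n$ the outer unit normal,
$$-\mathbb E_U\langle\xi,\nabla\Delta_t\rangle=\mathbb E_U[\Delta_t\operatorname{div}\xi]-2d\,\mathbb E_{\partial U}[\Delta_t\langle\xi,n\rangle]\le10d\,\mathbb E_U\Delta_t+4d\,\mathbb E_{\partial U}\Delta_t .$$
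The last step uses $\Delta_t\ge0$. Substituting into (3) proves the lemma. ∎

**Proposition 14.** *On a regular manifold, Algorithm 1 is $20d$-local for every ball of radius $s\le1/(2\kappa)$.*

*Proof.* By (G4) and Lemma 12(2), $f_t(x_t)\le\mathbb E_U\Delta_t$. Add Lemma 13 and sum over $t$ using Lemma 12(3). The total is at most $(14d+11)(\mathrm{OPT}_B+s)$, and $14d+11\le20d$. ∎

## 3 Chasing in a Ball without Regularity

We now drop regularity and assume $s\le1/(3\sqrt d)$. Put $\varepsilon=4s^2/3$, so that $2d\varepsilon\le\frac12$. For $x\in B$ and $\theta\in T_xM$ with $|\theta|\le1$, define
$$V_t(x,\theta)=\min_{y\in B}\big(w_t(y)-\langle\theta,\log_xy\rangle\big).$$
This function is continuous, and it is concave and Lipschitz in $\theta$. Every minimizer $y$ gives a supergradient $-\log_xy$. So for almost every $\theta$ the minimizer $y_t(x,\theta)$ is unique, and $\nabla_\theta V_t=-\log_xy_t(x,\theta)$.

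Write $\mathbb E_{\rm ball}$ and $\mathbb E_{\rm sph}$ for averages over the unit ball and the unit sphere of $T_xM$. By the divergence theorem,
$$S_t(x):=\mathbb E_{\rm ball}\,\log_xy_t(x,\theta)=-d\,\mathbb E_{\rm sph}\big[V_t(x,\theta)\,\theta\big].\tag{4}$$
Thus $S_t(x)$ is the functional Steiner point computed in normal coordinates at $x$.

> **Algorithm 2.** On request $f_t$:
> 1. Compute $w_t$ by (1).
> 2. Move to any point $x_t\in B$ with $S_t(x_t)=0$.

We have $V_0(b,\theta)=-s|\theta|$, so the starting point satisfies $S_0(b)=0$.

**Lemma 15.** *The vector field $S_t$ has a zero in $B$.*

*Proof.* It is continuous by the last expression in (4). Let $x\in\partial B$ and $y\in B$. Since $h_b$ is convex and $h_b(y)\le h_b(x)$, we have $\langle\log_xy,\log_xb\rangle\ge0$. So $S_t$ has nonpositive outward normal component on $\partial B$. By the Gauss lemma, so does its pullback under $\exp_b$. A continuous field on a Euclidean ball with this property has a zero, by Brouwer's theorem. ∎

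Let $A_t(x)=\mathbb E_{\rm sph}V_t(x,\theta)$ and $\bar A_t(x)=\mathbb E_{\rm ball}V_t(x,\theta)$. The next lemma controls the effect of changing coordinates.

**Lemma 16.** *Let $x,x'\in B$, $u=\log_xx'$ and $\delta=|u|$. Let $P$ be parallel transport along the geodesic from $x$ to $x'$. Then*
$$|P^{-1}S_t(x')-S_t(x)+u|\le d\varepsilon\delta .$$
*Moreover, $A_t$ and $\bar A_t$ are $\varepsilon$-Lipschitz on $B$.*

*Proof.* Fix $y\in B$. The covariant derivative of the field $z\mapsto\log_zy$ is $-\mathrm{Hess}\,h_y$. By (G3), it is within $\varepsilon$ of $-I$ on $B$. Integrating along the geodesic gives
$$|P^{-1}\log_{x'}y-\log_xy+u|\le\varepsilon\delta .$$
This holds for all $y\in B$, so
$$|V_t(x',P\theta)-V_t(x,\theta)-\langle\theta,u\rangle|\le\varepsilon\delta .$$
Averaging over $\theta$ removes the linear term and proves the Lipschitz bounds. The first claim follows from (4) and the identity $d\,\mathbb E_{\rm sph}[\langle\theta,u\rangle\theta]=u$. ∎

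**Proposition 17.** *Algorithm 2 is $3d$-local for every ball of radius $s\le1/(3\sqrt d)$.*

*Proof.* Let $\delta_t=\rho(x_{t-1},x_t)$. Lemma 16 and $S_t(x_t)=0$ give
$$\delta_t\le|S_t(x_{t-1})|+d\varepsilon\delta_t .$$
Since $S_{t-1}(x_{t-1})=0$ and $V_t\ge V_{t-1}$, formula (4) gives
$$|S_t(x_{t-1})|\le d\big(A_t(x_{t-1})-A_{t-1}(x_{t-1})\big)\le d\big(A_t(x_t)-A_{t-1}(x_{t-1})\big)+d\varepsilon\delta_t .$$
As $2d\varepsilon\le\frac12$, we conclude that
$$\delta_t\le2d\big(A_t(x_t)-A_{t-1}(x_{t-1})\big).$$
Testing $V_T$ at a minimizer of $w_T$ shows that $A_T$ and $\bar A_T$ are at most $\mathrm{OPT}_B$. Also $A_0(b)$ and $\bar A_0(b)$ are at least $-s$. Therefore $\sum_t\delta_t\le2d(\mathrm{OPT}_B+s)$.

For the service cost, Lemma 10 shows that for almost every $\theta$,
$$V_t(x,\theta)-V_{t-1}(x,\theta)\ge f_t(y_t(x,\theta)).$$
The equation $S_t(x_t)=0$ says that $x_t$ is the barycenter of $y_t(x_t,\theta)$. By (G4) and Lemma 16,
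$$f_t(x_t)\le\bar A_t(x_t)-\bar A_{t-1}(x_t)\le\bar A_t(x_t)-\bar A_{t-1}(x_{t-1})+\varepsilon\delta_t .$$
The sum over $t$ is at most $(1+2d\varepsilon)(\mathrm{OPT}_B+s)$. The total cost is thus at most $(2d+2)(\mathrm{OPT}_B+s)$, and $2d+2\le3d$. ∎

## 4 Chasing in the Whole Manifold

Suppose that every ball of radius at most $s\le1$ has a $\lambda$-local algorithm, with $\lambda\ge1$. Put $r=s/2$. We treat two cases together:

- In the *pinched case*, $M$ is $a$-pinched. We set $X=M$ and $\gamma=ar^2/3$.
- In the *bounded case*, all requests are infinite outside $X=B(x_0,D)$, where $D\ge1$. We set $\gamma=r^2/(4D)$.

In both cases $\gamma\le r$. This number is the guaranteed gain from one move of the ball.

**Lemma 18.** *Let $b\in X$, and let $\Omega\subseteq X$ be nonempty, closed and convex with $\rho(b,\Omega)>r$. Let $b'$ be the point at distance $r$ from $b$ on the geodesic to the nearest point of $\Omega$. Then $b'\in X$, and*
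$$\rho(b',y)\le\rho(b,y)-\gamma\qquad\text{for all }y\in\Omega .$$

*Proof.* Convexity gives $b'\in X$. The point $b'$ is the nearest point to $b$ in the convex set $\{z:\rho(z,\Omega)\le\rho(b,\Omega)-r\}$, which contains $y$. So the triangle $bb'y$ has angle at least $\pi/2$ at $b'$.

In the pinched case, comparison with curvature $-a^2$ gives
$$\cosh(a\rho(b,y))\ge\cosh(ar)\cosh(a\rho(b',y)).$$
For $\mu\ge1$ we have $\cosh(\alpha+\ln\mu)\le\mu\cosh\alpha$. Hence
$$\rho(b,y)-\rho(b',y)\ge a^{-1}\ln\cosh(ar)\ge ar^2/3,$$
where the last step uses $ar\le1$.

In the bounded case, comparison with the Euclidean plane gives $\rho(b,y)^2-\rho(b',y)^2\ge r^2$. Both distances are at most $2D$, so their difference is at least $r^2/(4D)$. ∎

**Lipschitz requests.** We first replace each request $f$ by
$$\tilde f(x)=\min_z\big(f(z)+2\rho(x,z)\big).$$
This function is finite, convex, $2$-Lipschitz and at most $f$. When an algorithm for the modified requests moves to $x$, the actual player moves to a minimizing $z$. By the triangle inequality, its total cost is at most that of the simulated algorithm. From now on the requests are the modified ones, while $\mathrm{OPT}$ still refers to the original ones.

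**Phases.** The next algorithm simulates a virtual player, which starts at $x_0$. It keeps a base point $b\in X$, initially $x_0$. It also keeps the work function $W$ of the current phase, defined by (1) with $M$ in place of $B$ and reset to $0$ at the start of each phase.

> **Algorithm 3.** On request $f$, choose an integer $N\ge\max\{1,f(b)/r\}$, and process $N$ copies of $f/N$. For each copy:
> 1. Serve it with the local algorithm for $B(b,2r)$, which is restarted in each phase. Update $W$.
> 2. If $W>r$ everywhere on $B(b,r)$, end the phase. Let $\Omega=\{y\in X:W(y)\le r\}$. If $\Omega\neq\emptyset$, replace $b$ by the point $b'$ of Lemma 18. Move the virtual player to the base point.
>
> Answer $f$ with whichever of the $N$ serving positions has the smallest value of $f$.

The answers form a subsequence of the virtual path, and the value of $f$ at the answer is at most the virtual service cost of the $N$ copies. So it suffices to bound the virtual cost. Any offline path serves the copies at no extra cost by standing still.

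**Lemma 19.** *Each phase, complete or not, costs the virtual player at most $11\lambda r$.*

*Proof.* While the copies of $f$ are processed, the base point moves by at most $r$ per copy. So each copy is served in a ball lying within distance $(N+1)r$ of the base point $b_0$ at which $N$ was chosen. On that ball the copy is at most
$$\frac{f(b_0)+2(N+1)r}{N}\le5r .$$

Just before the last copy of a phase with base point $b$, some $y\in B(b,r)$ has $W(y)\le r$. A path attaining $W(y)$ has length at most $r$ and ends at $y$, so it lies in $B=B(b,2r)$. It can serve the last copy at $y$. Hence $\mathrm{OPT}_B\le6r$, and the local algorithm pays at most $8\lambda r$. The walk to the next base point costs at most $3r$. ∎

**Lemma 20.** *Suppose an offline path in $X$ starts at $x_0$ and has cost $C$. Then at most $3C/\gamma$ phases are completed.*

*Proof.* Consider a complete phase. Let $b,b'$ be the base points before and after it, let $y,y'$ be the offline positions before and after it, and let $c$ be the offline cost during it. Then $\rho(y,y')\le c$, and $W(y')\le c$ at the end of the phase. We claim that
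$$\rho(b',y')\le\rho(b,y)+3c-\gamma.\tag{5}$$

If $c\le r$, then $y'\in\Omega$. The set $\Omega$ is closed, convex and disjoint from $B(b,r)$. Lemma 18 gives $\rho(b',y')\le\rho(b,y')-\gamma\le\rho(b,y)+c-\gamma$.

If $c>r$, then $\rho(b',y')\le\rho(b,y)+c+r$. This implies (5), because $\gamma\le r<c$.

The distance from the base point to the offline player is initially $0$ and is never negative. Summing (5) over the complete phases proves the lemma. ∎

These two lemmas bound the cost up to an additive term $11\lambda r$. A doubling stage at the start removes that term.

**Proposition 21.** *In both cases there is a $56\lambda r/\gamma$-competitive algorithm.*

*Proof.* Let $O_t$ be the optimal cost from $x_0$ of the first $t$ modified requests. It is nondecreasing and at most $\mathrm{OPT}$. While $O_t=0$, stay at $x_0$, at no cost.

While $0<O_t\le r$, let $\sigma_t$ be the least number of the form $2^{-k}r$, $k\ge0$, that is at least $O_t$. Serve each block of requests with a common value $\sigma_t=\sigma$ by the local algorithm for $B=B(x_0,\sigma)$, and then return to $x_0$. An optimal path up to the end of the block has cost at most $\sigma$, so it stays in $B$. Thus $\mathrm{OPT}_B\le\sigma$, and the block costs at most $3\lambda\sigma$. The values of $\sigma$ at least double from block to block, and the last is at most $2\,\mathrm{OPT}$. So these blocks cost at most $12\lambda\,\mathrm{OPT}$ in total.

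Once $O_t>r$, run Algorithm 3 on request $t$ and all later requests. In this event $\mathrm{OPT}>r$. An optimal path for the original requests lies in $X$. Skipping its first $t-1$ positions gives a path from $x_0$ that serves the remaining modified requests at cost at most $\mathrm{OPT}$. By Lemmas 19 and 20, Algorithm 3 pays at most
$$11\lambda r\,(1+3\,\mathrm{OPT}/\gamma)\le(11\lambda+33\lambda r/\gamma)\,\mathrm{OPT}.$$
Adding the two stages and using $r/\gamma\ge1$ finishes the proof. ∎

*Proof of Theorems 4, 5 and 6.* The ratio in Proposition 21 is $O(\lambda/(as))$ in the pinched case and $O(\lambda D/s)$ in the bounded case. For regular $M$, take $\lambda=20d$ and $s=1/(2\kappa)$ from Proposition 14. In general, take $\lambda=3d$ and $s=1/(3\sqrt d)$ from Proposition 17. ∎

## 5 Lower Bound

Shrinking a Euclidean instance until curvature is negligible is a standard way to transfer lower bounds; Deng, Gao, Lu, Luo and Xin [9] use it for hashing in hyperbolic space. Here there are two further points to handle. Charts do not preserve convexity, and an online algorithm does not know the scale of the instance in advance.

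*Proof of Theorem 7.* Identify $\mathbb R^d$ with $T_{x_0}M$. For $k\in\mathbb N$ let $E_k(u)=\exp_{x_0}(u/k)$. Then
$$k\,\rho(E_k(u),E_k(v))\to|u-v|\quad\text{uniformly on bounded sets.}\tag{6}$$
Fix a nonprincipal ultrafilter on $\mathbb N$.

Suppose first that the Euclidean requests $K_1,K_2,\dots$ are compact. Let $K_t^k$ be the closed convex hull of $E_k(K_t)$ in $M$. Run the $c$-competitive algorithm on $K_1^k,K_2^k,\dots$, and let $x_t^k$ be its answers. Put $z_t^k=k\log_{x_0}x_t^k$, with $z_0^k=0$.

By (G2) and (6), for every $T$,
$$\sum_{t=1}^T|z_t^k-z_{t-1}^k|\le k\sum_{t=1}^T\rho(x_{t-1}^k,x_t^k)\le c\,\mathrm{OPT}(K_1,\dots,K_T)+o(1).$$
In particular, $z_t^k$ is bounded as $k\to\infty$. Let $z_t$ be its limit along the ultrafilter. This point depends only on $K_1,\dots,K_t$, and the path $(z_t)$ has length at most $c\,\mathrm{OPT}(K_1,\dots,K_T)$.

We check that $z_t\in K_t$. Given $z\notin K_t$, choose a closed Euclidean ball, with center $q$ and radius $\sigma$, that misses $z$ and contains $K_t$ in its interior. By (6), for large $k$ the convex set $B(E_k(q),\sigma/k)$ contains $E_k(K_t)$, and hence $K_t^k$. By (G2), $|z_t^k-q|\le\sigma$. So $z_t\ne z$.

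This gives a $c$-competitive Euclidean algorithm for compact requests. For closed convex requests, run it on their intersections with the ball of radius $k$ about the origin, and again take limits along the ultrafilter. For any finite sequence and all large $k$, these intersections are nonempty and have the same optimum. The limit is therefore feasible and $c$-competitive. Proposition 3 now gives $c=\Omega(d)$. ∎

Corollary 8 follows from Theorems 4 and 7.

## 6 Conclusion

The optimal competitive ratio for chasing convex bodies and functions is linear in the dimension on hyperbolic spaces, and on all regular manifolds with fixed pinching. Curvature bounds alone give a ratio between $\Omega(d)$ and $O(d^{3/2})$. Whether the linear bound holds without any control on $\nabla R$ is the main question left open. We also do not know whether the factor $1/a$ is needed, or whether the factor $D$ in Theorem 6 can be removed for symmetric spaces of higher rank.

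## References

1. C. J. Argue, A. Gupta, G. Guruganesh, Z. Tang. Chasing convex bodies with linear competitive ratio. *SODA*, 2020.
2. N. Bansal, A. Gupta, R. Krishnaswamy, K. Pruhs, K. Schewior, C. Stein. A 2-competitive algorithm for online convex optimization with switching costs. *APPROX*, 2015.
3. M. Bridson, A. Haefliger. *Metric Spaces of Non-Positive Curvature*. Springer, 1999.
4. S. Bubeck, B. Klartag, Y. T. Lee, Y. Li, M. Sellke. Chasing nested convex bodies nearly optimally. *SODA*, 2020.
5. S. Bubeck, Y. T. Lee, Y. Li, M. Sellke. Competitively chasing convex bodies. *STOC*, 2019.
6. S. Bubeck, Y. Rabani, M. Sellke. Online multiserver convex chasing and optimization. *SODA*, 2021.
7. N. Christianson. A linear lower bound for convex body chasing in every norm. arXiv:2610.32670, 2026.
8. C. Criscitiello, N. Boumal. Negative curvature obstructs acceleration for strongly geodesically convex optimization, even with exact first-order oracles. *COLT*, 2022.
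9. C. Deng, J. Gao, K. Lu, F. Luo, C. Xin. Locality sensitive hashing in hyperbolic space. *SoCG*, 2026.
10. J. Friedman, N. Linial. On convex body chasing. *Discrete Comput. Geom.* 9:293–321, 1993.
11. Z. Hu, G. Wang, J. Abernethy. Minimizing dynamic regret on geodesic metric spaces. *COLT*, 2023.
12. H. Karcher. Riemannian center of mass and mollifier smoothing. *Comm. Pure Appl. Math.* 30:509–541, 1977.
13. H. Kaul. Schranken für die Christoffelsymbole. *Manuscripta Math.* 19, 1976.
14. M. Lezcano-Casado. Curvature-dependant global convergence rates for optimization on manifolds of bounded geometry. arXiv:2008.02517, 2020.
15. M. Lin, A. Wierman, L. Andrew, E. Thereska. Dynamic right-sizing for power-proportional data centers. *IEEE/ACM Trans. Netw.* 21, 2013.
16. M. Nickel, D. Kiela. Poincaré embeddings for learning hierarchical representations. *NeurIPS*, 2017.
17. M. Sellke. Chasing convex bodies optimally. *SODA*, 2020.
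18. K.-T. Sturm. Probability measures on metric spaces of nonpositive curvature. *Contemp. Math.* 338, 2003.

## Appendix A: Proof of the Second Derivative Bound

*Proof of Lemma 11.* Below, $C$ denotes absolute constants. By polarization, the bounds on sectional curvature imply $|R(u,v)w|\le C|u||v||w|$.

Consider the family of geodesics $\Gamma(t,\tau)=\exp_x(t(p+\tau e))$ for $0\le t\le1$. Put $Y=\partial_t\Gamma$, $J=\partial_\tau\Gamma$ and $Z=D_\tau J$. Primes denote covariant derivatives in $t$, and all estimates are at $\tau=0$, where $|Y|=|p|\le1$.

The Jacobi equation is
$$J''+R(J,Y)Y=0,\qquad J(0)=0,\quad J'(0)=e .$$
Grönwall's inequality, applied in a parallel frame, gives $|J|,|J'|\le C|e|$.

Differentiate the Jacobi equation in $\tau$. Using $D_\tau D_t-D_tD_\tau=R(J,Y)$, $D_\tau Y=J'$ and the first Bianchi identity, we obtain
$$Z''+R(Z,Y)Y=-(\nabla_YR)(J,Y)J-(\nabla_JR)(J,Y)Y-4R(J,Y)J',$$
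with $Z(0)=Z'(0)=0$. By regularity, the right side has norm at most $C|e|^2$. Grönwall's inequality now gives $|Z(1)|\le\kappa|e|^2$ for an absolute constant $\kappa\ge1$. The vector $Z(1)$ is the covariant acceleration of $c(\tau)=\exp_x(p+\tau e)$ at $\tau=0$, which proves (1).

For (2), let $F(y)=\langle v,\log_xy\rangle$. The function $F(c(\tau))$ is affine in $\tau$, so
$$\mathrm{Hess}\,F(c'(0),c'(0))=-dF(Z(1)).$$
By (G2), $|dF|\le|v|$ and $|e|\le|c'(0)|$. Hence
$$|\mathrm{Hess}\,F(c'(0),c'(0))|\le\kappa|v|\,|c'(0)|^2 .$$
Every tangent vector at a point of $B(x,1)$ equals $c'(0)$ for some $p$ and $e$, so (2) follows. ∎
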